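\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\zb}{\bar z}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\dA}{\,dx\,dy}

\title[Moduli of Einstein-Bogomol'nyi metrics]{The moduli space of Einstein-Bogomol'nyi metrics: its K\"ahler geometry, its limits and its bubbles}
\author{Claude}
\date{Autonomous unpublished manuscript}

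\begin{document}

\begin{abstract}
We determine the geometry of the moduli space of Einstein-Bogomol'nyi metrics on $\PP^1$ with $N$ strings and volume $V$. The space is homeomorphic to the GIT quotient of binary forms of degree $N$. Its natural $L^2$ metric is K\"ahler with continuous potentials, and we compute its class and its volume. In the dissolving limit the rescaled metric tends to the reduced Fubini-Study metric. In the large volume limit it tends, in the pointed Gromov-Hausdorff sense, to the complex hyperbolic cone manifold of Deligne-Mostow and Thurston. We also classify all complete noncompact Einstein-Bogomol'nyi metrics, with no assumption on energy, symmetry or asymptotics. This gives a gravitating version of Taubes' theorem, with a sharp lower bound on the circumference of a cylindrical end, and it proves Yao's conjectures on bubbling.
\end{abstract}
\maketitle

\section{Introduction}

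A system of parallel, self-dual cosmic strings is a solution of the Einstein-Maxwell-Higgs equations on $\mathbf R^{1,1}\times\Sigma$ that is determined by data on the surface $\Sigma$ \cite{CG,Linet,Yang}. Without gravity the corresponding objects are Abelian vortices. Two facts are basic in that theory. Vortices on the plane are classified by their positions \cite{Taubes}, and the moduli space carries a K\"ahler metric whose volume, on a compact surface, can be computed \cite{Samols,MN}. This article establishes both facts in the presence of gravity, and finds the limits of the moduli space at the two ends of the range of volumes.

Let $L$ be a holomorphic line bundle on a connected Riemann surface $\Sigma$, with a holomorphic section $s$, the Higgs field. For a Hermitian metric $h$ on $L$ put $\Phi=|s|_h^2$. Given a coupling constant $\alpha>0$, an \emph{Einstein-Bogomol'nyi metric}, or EB metric, is a triple $(\omega,h,s)$, with $\omega$ a K\"ahler metric, such that
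\begin{equation}\label{EB}
iF_h=\tfrac12(1-\Phi)\,\omega,\qquad \operatorname{Ric}\omega=2\alpha\,(iF_h+\ddb\Phi).
\end{equation}
We have set the symmetry breaking scale $\tau$ equal to $1$, which is achieved by passing to $(\tau\omega,h/\tau,\alpha\tau)$. Our Laplacian is the nonpositive one, $\ddb f=\frac12(\Delta f)\omega$.

On a compact surface, with $s\ne0$ and $N=\deg L>0$, the system forces $\Sigma=\PP^1$ and $\alpha=1/N$. The volume $V$ satisfies $\int\Phi\,\omega=V-4\pi N>0$. Recall that $s$ is \emph{stable} if all its zeros have multiplicity less than $N/2$. It is \emph{polystable} if it is stable or has two zeros of multiplicity $N/2$. We use the following theorem.
\begin{itemize}
\item[(E)] For $V>4\pi N$, an EB metric with volume $V$ and Higgs field $s$ exists if and only if $s$ is polystable.
\end{itemize}
Existence is due to Yang \cite{Yang,Yang2} and to Garcia-Fernandez, Pingali and Yao \cite{FPY}. The converse, and uniqueness for stable $s$, are proved in \cite{AGGPY}.

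Let $\mathfrak M(V)$ be the space of EB metrics of volume $V$, with the $C^\infty$ topology, modulo automorphisms of $(\PP^1,L)$. Let $Q=S^N\PP^1/\!\!/SL(2,\C)$, and let $Q^s\subset Q$ be the stable locus. It is an orbifold, equal to $Q$ for odd $N$ and to $Q$ minus a point for even $N$. The moment map picture of \cite{AGGP} suggests that $\mathfrak M(V)$ is $Q$ \cite[Conjecture 5.6]{AGGP}. It also provides an $L^2$ metric on the moduli space. We call this the Weil-Petersson metric $\omega_V$; see Definition \ref{def:WP}.

\begin{theorem}\label{thm:A}
Let $N\ge4$ and $V>4\pi N$.
\begin{enumerate}
\item The divisor of the Higgs field defines a homeomorphism $\mathfrak M(V)\to Q$.
\item The Weil-Petersson metric $\omega_V$ is an orbifold K\"ahler metric on $Q^s$. It extends to $Q$ as a positive current with continuous local potentials, in the class $\pi(V-4\pi N)\,c_1(\mathcal O(1))$.
\item For $N\geq5$ the volume of $\mathfrak M(V)$ is
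\[
\frac{\big(\pi(V-4\pi N)\big)^{N-3}}{2\,N!\,(N-3)!}\sum_{0\le k<N/2}(-1)^{k+1}\binom Nk\Big(\frac N2-k\Big)^{N-3}.
\]
\end{enumerate}
\end{theorem}

The space $Q^s$ has two classical metrics. One is the K\"ahler reduction $\omega_{red}$ of the Fubini-Study form $\ddb\log\|s\|^2$, where the norm is $SU(2)$-invariant. The other is defined through the Euclidean cone metric $|s|^{-4/N}|dz|^2$ and its area $A(s)$. It is
\[
\omega_{Th}=-\ddb\log A .
\]
This is a complex hyperbolic metric on the locus $Q^0$ of divisors with distinct points, and likewise on each stratum of divisors with prescribed multiplicities. The metric completion of $(Q^0,\omega_{Th})$ is obtained by letting points collide as long as the divisor stays stable. It is a complete, locally compact cone manifold, naturally homeomorphic to $Q^s$ (\cite[Theorem 0.2 and \S3]{Th}, see also \cite{DM,McM}). We denote it by $(Q^s,d_\infty)$.

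Yao \cite{Yao} showed that a distinguished family of EB metrics with fixed stable Higgs field converges to the cone metric after rescaling. In \cite[\S6]{Yao} he proposed that Thurston's moduli spaces should be adiabatic limits of the moduli spaces of EB metrics, in a sense left open. Our main theorem proves this at the level of metric spaces.

\begin{theorem}\label{thm:B}
Let $N\ge4$.
\begin{enumerate}
\item As $V\to4\pi N$, the metrics $\frac{2}{V-4\pi N}\,\omega_V$ converge to $\omega_{red}$ locally uniformly on $Q^s$.
\item As $V\to\infty$, the metrics $\frac4{NV}\,\omega_V$ converge to $\omega_{Th}$ locally uniformly on $Q^0$. The same holds for their restrictions to every stratum of $Q^s$.
\item The distance functions $d_V$ of $\frac4{NV}\,\omega_V$ converge to $d_\infty$ locally uniformly on $Q^s\times Q^s$, and $(Q^s,d_V)\to(Q^s,d_\infty)$ in the pointed Gromov-Hausdorff sense. For odd $N$ this is Gromov-Hausdorff convergence of compact spaces.
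\end{enumerate}
\end{theorem}

Thus the volume of the surface parametrizes a canonical path of K\"ahler metrics from the symplectic quotient of binary forms to complex hyperbolic geometry. For $N=5,6,8,12$ the limit is a ball quotient \cite{DM,Th}.

To see the individual strings as $V\to\infty$ one should not rescale. The limits are then complete solutions on noncompact surfaces, and we classify these for every value of $\alpha$.

\begin{theorem}\label{thm:C}
Let $(\omega,h,s)$ be a complete EB metric on a noncompact surface $\Sigma$. Then either $\Phi\equiv1$ and $\omega,h$ are flat, or the following holds. We have $\Sigma\cong\C$, the Higgs field is a monic polynomial $P$ of degree $n$ with $1\le n\le\frac1{2\alpha}$, $\Phi\to1$ at infinity, and
\begin{equation}\label{form}
\omega=c\,\Phi^{2\alpha}e^{2\alpha(1-\Phi)}\,|P|^{-4\alpha}\,dx\wedge dy
\end{equation}
for a constant $c>0$. A solution with given $(P,c)$ exists exactly in the following cases:
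\begin{enumerate}
\item[(i)] $2\alpha n<1$;
\item[(ii)] $2\alpha n=1$, $P$ has at least two distinct zeros, and $c>2n$;
\item[(iii)] $2\alpha n=1$, $P=(z-z_0)^n$, and $c=2n$.
\end{enumerate}
The solution is unique in cases (i) and (ii). In case (iii) it is unique up to dilations about $z_0$.
\end{theorem}

In case (i) the end is conical. Otherwise it is cylindrical with circumference $2\pi\sqrt c$. So a cylindrical end has circumference at least $2\pi\sqrt{2n}$, with equality only for the rotationally symmetric solution of Linet \cite{Linet} and Yang \cite{Yang}. Multi-string solutions on $\C$ were constructed by Yang \cite{Yang}, see also Han and Sohn \cite{HS}, and rotationally symmetric solutions were studied in \cite{CHMY}. We claim no novelty for existence in cases (i) and (iii). What is new is that the list is exhaustive, the sharp threshold in (ii), and uniqueness.

The next statement settles \cite[Conjecture 6.1]{Yao} and the conjecture at the end of \cite[\S5]{Yao}.

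\begin{corollary}\label{cor:D}
Let $(\omega_i,h_i,s_i)$ be EB metrics on $\PP^1$ with $N$ strings and volumes $V_i$.
\begin{enumerate}
\item If $V_i\to V\in(4\pi N,\infty)$ and $s_i\to s$ with $s$ polystable, then modulo automorphisms the sequence converges smoothly to an EB metric with Higgs field $s$.
\item If $V_i\to\infty$, then for any base points a subsequence converges in the smooth pointed Cheeger-Gromov sense. Every nonflat limit is one of the multi-string solutions of Theorem \ref{thm:C}.
\item If $V_i\to\infty$, $s_i=s$ is stable, and the base point is a zero of multiplicity $n$, then the whole sequence converges to the rotationally symmetric $n$-string solution of \cite{CHMY}.
\end{enumerate}
\end{corollary}

The proofs start from one observation. The weight $-\log h+\Phi$ is plurisubharmonic along ordinary Mabuchi geodesics, so that Berndtsson's theorem \cite{Bern} applies to a functional of Ding type \cite{Ding}. Convexity was first brought to this problem in \cite{AGGPY}, for a different functional. The minimum of our functional is a potential for $\omega_V$. This parallels the theory of Weil-Petersson metrics in \cite{FS,LWX}. The difficulty in Theorem \ref{thm:B}(3) is that the limit metric blows up where strings collide, so that convergence on $Q^0$ does not exclude short cuts. We show that the \emph{dual} metrics converge uniformly across the collision locus. For this we use a residue identity in the spirit of Samols' localization \cite{Samols}.

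\section{Bounded geometry and the Ding functional}

In a local coordinate and frame write
\[
\omega=e^w\,dx\wedge dy,\qquad h=e^{-\varphi},\qquad u=\log\Phi=\log|s|^2-\varphi,\qquad \Psi=\varphi+\Phi .
\]
Then $\nabla_zs=s\,u_z$, and \eqref{EB} reads
\begin{equation}\label{local}
\varphi_{z\zb}=\tfrac14(1-\Phi)e^w,\qquad (w+2\alpha\Psi)_{z\zb}=0 .
\end{equation}
Differentiating $\Phi=e^u$ gives
\begin{equation}\label{Psi}
\Psi_{z\zb}=(1-\Phi)\varphi_{z\zb}+|\nabla_zs|_h^2 .
\end{equation}
Hence $\Delta\Phi\ge\Phi(\Phi-1)$, and the Gauss curvature is
\begin{equation}\label{K}
K=\alpha(\Delta\Phi+1-\Phi)=\alpha\big(|\nabla\Phi|^2/\Phi+(1-\Phi)^2\big)\ge0 .
\end{equation}
We will often use the function
\[
W(u)=\frac1{2\alpha}\big(1-e^{2\alpha(u-e^u+1)}\big).
\]
It is positive for $u\neq0$, comparable to $u^2$ near $0$, and tends to $\frac1{2\alpha}$ at $\pm\infty$. It satisfies
\begin{equation}\label{W}
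e^{-2\alpha\Psi}=e^{-2\alpha}|s|^{-4\alpha}\big(1-2\alpha W(u)\big).
\end{equation}

\subsection{Compactness}
In the compact case the estimates below are essentially those of \cite{FPY,Yao}, where the auxiliary metric $e^{2\alpha\Phi}\omega$ is introduced.

\begin{lemma}\label{lem:geom}
For a complete EB metric, either $\Phi\equiv1$ or $\Phi<1$. In the second case the injectivity radius is bounded below, and all covariant derivatives of $K$ and $\Phi$ are bounded, by constants depending only on $\alpha$ and the order.
\end{lemma}

\begin{proof}
The function $f=(\Phi-1)_+$ satisfies $\Delta f\ge f^2$ weakly. Test against $\chi^6f$, where $\chi$ is a cutoff at radius $R$. H\"older's inequality and Bishop's volume bound give
\[
\int\chi^6f^3\le C\int|\nabla\chi|^6\le CR^{-4}.
\]
So $\Phi\le1$, and the dichotomy follows from the strong maximum principle.

If $\Phi<1$, the complete metric $e^{2\alpha\Phi}\omega$ has curvature $\alpha(1-\Phi)e^{-2\alpha\Phi}\in(0,\alpha]$. Its injectivity radius is therefore at least $\pi/\sqrt\alpha$. See \cite{Kl} for the compact case and \cite[Appendix B]{CK} for the noncompact case. So there are isothermal discs of uniform size in which $w+2\alpha\Phi$ is uniformly bounded. By \eqref{local}, the Laplacians of $\varphi$ and $w+2\alpha\Phi$ are bounded there. Choose the frame so that $\varphi$ is the Newtonian potential of its Laplacian. Then $|s|^2\le e^\varphi$ is bounded, and elliptic bootstrapping in \eqref{local} bounds all derivatives of $s,\varphi,w$ on smaller discs.
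\end{proof}

\begin{lemma}\label{lem:cpt}
Let $(\omega_i,h_i,s_i)$ be EB metrics on $\PP^1$ with $N$ strings and volumes $V_i\to V\in[4\pi N,\infty]$.
\begin{enumerate}
\item If $V<\infty$, a subsequence converges smoothly, modulo automorphisms of $(\PP^1,L)$, to a solution of \eqref{EB} with volume $V$. The limiting Higgs field is zero only if $V=4\pi N$.
\item If $V=\infty$, then for any base points a subsequence converges in the smooth pointed Cheeger-Gromov sense, together with $\Phi_i$, to a complete noncompact EB metric.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma \ref{lem:geom} gives pointed smooth limits of $(\omega_i,\Phi_i)$.

If $V<\infty$ the diameters are bounded and the limit is a sphere. Uniformization depends continuously on the metric, so the comparison diffeomorphisms can be taken to be holomorphic. After using the scalar automorphisms of $L$, the convergence of $iF_{h_i}$ gives convergence of $h_i$. Since $\Phi_i\le1$, the $s_i$ subconverge. The identity $\int\Phi\,\omega=V-4\pi N$ passes to the limit.

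If $V=\infty$ the limit is noncompact. In the discs of Lemma \ref{lem:geom} the triples $(w_i,\varphi_i,s_i)$ subconverge to solutions of \eqref{local}. The limit $\Phi$ is not identically zero, since $K\equiv\alpha$ would force compactness. So $\Phi$ defines a divisor, and hence $(L,h,s)$.
\end{proof}

\subsection{Convexity}
We identify a metric $e^{-\varphi}$ on $\mathcal O(n)$ with its weight $\varphi$, and put $\varphi_0=n\log(1+|z|^2)$. A weight is \emph{bounded} if $\varphi-\varphi_0$ is bounded. The Monge-Amp\`ere energy $E$ is defined on smooth weights and on bounded plurisubharmonic (psh) weights by $E(\varphi_0)=0$ and
\begin{equation}\label{E}
E(\varphi+\eta)=E(\varphi)+\int\eta\,\ddb\varphi-\frac14\int|\nabla\eta|^2\,\omega .
\end{equation}
It is $SL(2,\C)$-invariant. On psh weights it is monotone, and $E(\varphi+b)=E(\varphi)+2\pi nb$ for constants $b$.

We use the following results from \cite[\S\S2.2--2.4, Theorems 1.1 and 1.2]{Bern}.
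\begin{itemize}
\item[(B1)] Two bounded psh weights $\varphi^0,\varphi^1$ are joined by a geodesic $\varphi^t$. It is the upper envelope of the jointly psh weights on $\{0<\operatorname{Re}t<1\}\times\PP^1$ with boundary values at most $\varphi^0,\varphi^1$. It is jointly psh, independent of $\operatorname{Im}t$, convex and uniformly Lipschitz in $t$. The function $E(\varphi^t)$ is affine.
\item[(B2)] If $\psi^t$ is a bounded, jointly psh family of weights on $-K_{\PP^1}=\mathcal O(2)$, independent of $\operatorname{Im}t$, then $-\log\int e^{-\psi^t}$ is convex. If this function is affine, the currents $\ddb\psi^t$ differ by automorphisms of $\PP^1$.
\end{itemize}

Let $\cP(s)$ be the set of bounded psh weights with $\varphi\ge\log|s|^2$. Define
\[
\Theta(a,b)=a+e^{b-a}\quad(b\le a),\qquad \Theta(a,b)=b+1\quad(b\ge a).
\]
This function is $C^1$ and convex, and both partial derivatives lie in $[0,1]$. For $\varphi\in\cP(s)$ we have $\Psi=\Theta(\varphi,\log|s|^2)$.

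\begin{lemma}\label{lem:psh}
The geodesic joining two elements of $\cP(s)$ stays in $\cP(s)$, and $\Psi^t=\varphi^t+|s|^2e^{-\varphi^t}$ is jointly psh.
\end{lemma}

\begin{proof}
The weight $\max(\varphi^t,\log|s|^2)$ competes in the envelope, which proves the first claim. The second holds because $\Theta$ is convex and nondecreasing in each variable.
\end{proof}

From here to the end of Section \ref{sec:large} we take $L=\mathcal O(N)$ and $\alpha=1/N$. Then $2\alpha\Psi$ is a weight on $-K_{\PP^1}$. Put
\[
Z(\varphi,s)=\int e^{-2\alpha\Psi}\dA,\qquad D_V(\varphi,s)=-\frac V{4\alpha}\log Z(\varphi,s)-E(\varphi).
\]
Set $\omega=VZ^{-1}e^{-2\alpha\Psi}dx\wedge dy$. The derivative of $D_V$ in the direction $\eta$ is $\int\eta\,\big(\frac12(1-\Phi)\omega-\ddb\varphi\big)$. So the smooth critical points are exactly the EB metrics of volume $V$. They lie in $\cP(s)$ by Lemma \ref{lem:geom}.

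\begin{proposition}\label{prop:min}
An EB metric of volume $V$ minimizes $D_V(\cdot,s)$ on $\cP(s)$. Two EB metrics with the same volume and Higgs field differ by an automorphism of $(\PP^1,L)$.
\end{proposition}

\begin{proof}
Join the critical point $\varphi^0$ to $\varphi^1\in\cP(s)$ by the geodesic. By Lemma \ref{lem:psh}, (B1) and (B2), the function $D_V(\varphi^t,s)$ is convex, and it is continuous on $[0,1]$. By \eqref{E} and criticality,
\[
D_V(\varphi^t,s)-D_V(\varphi^0,s)\ge-C\|\varphi^t-\varphi^0\|_\infty^2\ge-Ct^2 .
\]
Hence $\varphi^0$ is a minimizer.

If $\varphi^1$ is critical too, then $D_V$ is constant along the geodesic. By (B2), the probability measures $Z^{-1}e^{-2\alpha\Psi^t}$, $0<t<1$, differ by M\"obius transformations. Their densities are uniformly bounded above and below, so these transformations stay in a compact set. Letting $t$ tend to the endpoints, we find that the two K\"ahler metrics differ by a M\"obius transformation. By \eqref{K}, $(1-\Delta)\Phi=1-K/\alpha$. So $\omega$ determines $\Phi$, and $\Phi$ determines $(h,s)$ up to a scalar automorphism.
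\end{proof}

For polystable $s$ define
\[
\cF_V(s)=\min_{\cP(s)}D_V(\cdot,s).
\]
This function is $SL(2,\C)$-invariant. Replacing $(\varphi,s)$ by $(\varphi+\log|b|^2,bs)$ shows that
\begin{equation}\label{homog}
\cF_V(bs)=\cF_V(s)+\tfrac12(V-4\pi N)\log|b|^2 .
\end{equation}

\section{The Weil-Petersson metric}

Fix an EB metric $(\omega,h,s)$ and $\dot s\in H^0(L)$. For a smooth vector field $v\,\partial_z$ on $\PP^1$ and a smooth complex function $\eta$, put
\[
\mu=v_{\zb},\qquad a=\eta_{\zb}+\varphi_{z\zb}\,v,\qquad \sigma=\dot s-\eta s+v\nabla_zs .
\]
The pair $(v,\eta)$ is an infinitesimal complexified automorphism of the smooth bundle $L$. Applying it to the deformation $\dot s$ gives an equivalent deformation. In that deformation the complex structures of $\PP^1$ and $L$ and the Higgs field change by $\mu$, $a$ and $\sigma$.

\begin{definition}\label{def:WP}
The Weil-Petersson norm is $\|\dot s\|_V^2=\inf_{v,\eta}\cN(\dot s,v,\eta)$, where
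\[
\cN=\frac1{4\alpha}\int|\mu|^2\,\omega+2\int|a|^2\dA+\frac12\int|\sigma|_h^2\,\omega .
\]
We write $\omega_V$ for the corresponding $(1,1)$-form.
\end{definition}

This is the quotient of the $L^2$ metric on the space of triples in \cite[\S3]{AGGP}. The weights of the three terms are the ones adapted to \eqref{EB}.

\begin{lemma}\label{lem:levi}
Let $H(\eta,\dot s)=\partial_t\partial_{\bar t}\big|_{t=0}D_V(\varphi+t\eta+\bar t\bar\eta,\,s+t\dot s)$. Then $H(\eta,\dot s)=\min_v\cN(\dot s,v,\eta)$.
\end{lemma}

\begin{proof}
Put $\sigma_0=\dot s-\eta s$. Along the variation $\Phi=|(s+t\dot s)e^{-t\eta}|_h^2$. So at $t=0$,
\[
\Psi_t=\eta+\langle\sigma_0,s\rangle_h,\qquad \Psi_{t\bar t}=|\sigma_0|_h^2 .
\]
Let $f$ be $\Psi_t$ minus its $\omega$-average. Then
\[
H=2\int|\eta_{\zb}|^2\dA+\frac12\int|\sigma_0|_h^2\,\omega-\alpha\int|f|^2\omega .
\]
Put $\dv v=e^{-w}(e^wv)_z$. Since $-w_{z\zb}=2\alpha\Psi_{z\zb}$, integration by parts gives
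\[
\int|\dv v|^2\omega=\int\big(|\mu|^2+2\alpha\Psi_{z\zb}|v|^2\big)\omega,\qquad \int f\,\overline{\dv v}\,\omega=-\int f_{\zb}\bar v\,\omega .
\]
Therefore
\[
\alpha\int\Big|f-\frac{\dv v}{2\alpha}\Big|^2\omega-\alpha\int|f|^2\omega=\int\Big(\operatorname{Re}(f_{\zb}\bar v)+\frac{|\mu|^2}{4\alpha}+\frac12\Psi_{z\zb}|v|^2\Big)\omega .
\]
Substitute $f_{\zb}=(1-\Phi)\eta_{\zb}+\langle\sigma_0,\nabla_zs\rangle_h$, formula \eqref{Psi}, and $(1-\Phi)e^w=4\varphi_{z\zb}$. The squares complete, and
\[
\cN(\dot s,v,\eta)=H(\eta,\dot s)+\alpha\int\Big|f-\frac{\dv v}{2\alpha}\Big|^2\omega .
\]
Every function of average zero is a divergence, so the lemma follows.
\end{proof}

\begin{proposition}\label{prop:pot}
On the set of stable sections $\cF_V$ is smooth, and $\partial_t\partial_{\bar t}|_{t=0}\cF_V(s+t\dot s)=\|\dot s\|_V^2$. This form vanishes exactly on the tangent space to the orbit of $\operatorname{Aut}(\PP^1,L)$.
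\end{proposition}

\begin{proof}
By Lemma \ref{lem:levi}, $H(\eta,0)\ge0$. If equality holds, there is a holomorphic $v$ with $v\nabla_zs=\eta s$. Such a $v$ vanishes at every zero of $s$. A stable $s$ has at least three distinct zeros, so $v=0$ and $\eta=0$.

Thus the Hessian of $D_V(\cdot,s)$ is positive definite. It is a multiple of $-\Delta$ plus a compact perturbation, so it is invertible. The implicit function theorem gives critical points $\varphi(s')$ depending smoothly on $s'$ near $s$. Hence $\cF_V(s')=D_V(\varphi(s'),s')$ is smooth.

For small $t$ the weight $\varphi+t\eta+\bar t\bar\eta$ lies in $\cP(s+t\dot s)$. So the value of $D_V$ there is at least $\cF_V(s+t\dot s)$, with equality at $t=0$. It follows that $\partial_t\partial_{\bar t}\cF_V\le H(\eta,\dot s)$. Equality holds for $\eta=\partial_t\varphi(s+t\dot s)|_{t=0}$, because $\varphi$ is critical. This proves the formula, and shows that the infimum in Definition \ref{def:WP} is attained. Finally, $\mu=a=0$ says that $(v,\eta)$ is an infinitesimal automorphism of $(\PP^1,L)$, which identifies the kernel.
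\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By (E) and Proposition \ref{prop:min}, the map $\mathfrak M(V)\to Q$ is a continuous bijection. By Lemma \ref{lem:cpt}, $\mathfrak M(V)$ is sequentially compact. This proves (1).

Let $I$ be an invariant of binary forms of degree $k$. By \eqref{homog}, the function
\[
\cF_V-\frac{V-4\pi N}{2k}\log|I|^2
\]
descends to $\{I\ne0\}\subset Q$. It is continuous. Indeed, by (1) a convergent sequence in $Q$ is represented by smoothly convergent solutions, and $D_V$ is continuous along such a sequence. By Proposition \ref{prop:pot} it is a smooth, strictly psh potential for $\omega_V$ on the stable part. It is psh across the remaining point because it is continuous and $Q$ is normal. These potentials define a continuous metric on a multiple of $\mathcal O(1)$, whose curvature has the class stated in (2).

Since the potentials are bounded, Bedford-Taylor theory on a resolution of $Q$ gives
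\[
\int_{Q^s}\omega_V^{N-3}=\big(\pi(V-4\pi N)\big)^{N-3}c_1(\mathcal O(1))^{N-3}.
\]
For $N\ge5$, Hilbert's computation of the degree of the ring of invariants \cite{Hil} gives
\[
c_1(\mathcal O(1))^{N-3}=\frac1{2\,N!}\sum_{0\le k<N/2}(-1)^{k+1}\binom Nk\Big(\frac N2-k\Big)^{N-3}.
\]
This proves (3).
\end{proof}

\section{Dissolving limit}

For vortices on a fixed round sphere, the analogous limit was studied by Baptista and Manton \cite{BM}. With gravity, the Higgs field is in addition forced into balanced position.

\begin{proof}[Proof of Theorem \ref{thm:B}(1)]
Let $\varepsilon_i=V_i-4\pi N\to0$, and let $x_i\to x$ in $Q^s$. By Lemma \ref{lem:cpt} we can represent a subsequence of the $x_i$ by solutions converging to $(\omega,h,0)$. The limit has $K=\alpha$ and $iF_h=\omega/2$, so we may assume that it is $SU(2)$-invariant. The sections $\hat s_i=\varepsilon_i^{-1/2}s_i$ have $L^2$ norm one, so they subconverge to a unit vector $\hat s$.

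For a holomorphic vector field $v$, the Kazdan-Warner identity says that $\int K\dv v\,\omega_i=0$. By \eqref{K} this becomes
\[
\int|\hat s_i|^2_{h_i}\,(\Delta-1)\dv v\;\omega_i=0 .
\]
On the round sphere the functions $\dv v$ are the first spherical harmonics. Hence $|\hat s|_h^2$ is orthogonal to these, which says that the $SU(2)$ moment map vanishes at $\hat s$. So $\hat s$ is polystable and is a balanced representative of $x$.

Let $T_i(v,\eta)=(\mu,a)$. With the weights of Definition \ref{def:WP},
\[
\varepsilon_i^{-1}\|\varepsilon_i^{1/2}\dot s\|_{V_i}^2=\min_{v,\eta}\Big(\varepsilon_i^{-1}\|T_i(v,\eta)\|^2+\frac12\int|\dot s-\eta\hat s_i+v\nabla_z\hat s_i|_{h_i}^2\,\omega_i\Big).
\]
The operators $T_i$ are elliptic and converge. Their kernels, and the kernel of the limit, all represent the Lie algebra $\mathfrak{gl}_2$ of $\operatorname{Aut}(\PP^1,L)$. So $\|T_i(v,\eta)\|$ controls the $L^2$ distance from $(v,\eta)$ to $\ker T_i$, uniformly in $i$. The right side therefore tends to $\frac12\min_{\xi\in\mathfrak{gl}_2}\|\dot s-\xi\cdot\hat s\|^2$. This is half the squared norm of $\dot s$ for $\omega_{red}$. The sequence was arbitrary, so the convergence is locally uniform.
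\end{proof}

\section{Large volume limit}\label{sec:large}

Let $\cK$ be a compact set of stable sections. In this section $V$ is large, and constants depend only on $\cK$. Write $|s|_0^2=|s|^2e^{-\varphi_0}$ and $\omega_0=(1+|z|^2)^{-2}dx\wedge dy$. Every multiplicity $n_j$ satisfies $4\alpha n_j<2$. Applying H\"older's inequality to each cluster of zeros, we find $\gamma\in(0,1)$ with
\begin{equation}\label{int}
\int|s|_0^{-4\alpha-2\gamma}\,\omega_0\le C\qquad(s\in\cK).
\end{equation}
Put
\[
m=e^w/V=Z^{-1}e^{-2\alpha\Psi},\qquad m_\infty=A(s)^{-1}|s|^{-4\alpha},\qquad g_V=\frac{4\alpha}V\|\cdot\|_V^2 .
\]
We measure lengths in the moduli space with such Hermitian forms. The resulting constant factor is the same for $d_V$ and $d_\infty$.

\subsection{Convergence of the potentials}

\begin{lemma}\label{lem:energy}
For an EB metric with $s\in\cK$,
\[
\Big|\frac{4\alpha}V\cF_V(s)+\log A(s)-2\alpha\Big|+\int|s|^{-4\alpha}W(u)\dA\le C\,\frac{\log V}V .
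\]
In particular $m=(1+o(1))(1-2\alpha W(u))\,m_\infty$. Moreover, the functions $\cF_V/V$ are uniformly $\gamma$-H\"older on $\cK$.
\end{lemma}

\begin{proof}
Put $Z_\infty=e^{-2\alpha}A(s)$. By \eqref{W},
\[
Z=Z_\infty-2\alpha e^{-2\alpha}\int|s|^{-4\alpha}W(u)\dA\le Z_\infty .
\]
Take the test weight $\varphi'=\log(|s|^2+\delta e^{\varphi_0})\in\cP(s)$ with $\delta=V^{-1/\gamma}$. It has $W(u')\le C(\delta|s|_0^{-2})^\gamma$. So $Z(\varphi',s)\ge Z_\infty-C/V$ by \eqref{int}. Also $E(\varphi')\ge2\pi N\log\delta$.

Let $M=\sup(\varphi-\varphi_0)$, so that $E(\varphi)\le2\pi NM$. Proposition \ref{prop:min} gives
\begin{equation}\label{sandwich}
\frac V{4\alpha}\log\frac{Z_\infty}Z-2\pi NM\le\cF_V(s)+\frac V{4\alpha}\log Z_\infty\le C\log V .
\end{equation}
For $0<\kappa<2\alpha$, the inequality $\varphi\ge\log|s|^2$ gives
\[
Z\le C\int e^{-\kappa(\varphi-\varphi_0)}|s|_0^{-4\alpha}\,\omega_0 .
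\]
Recall that $\int e^{-b(\varphi-\varphi_0-M)}\omega_0$ is bounded over all psh weights when $b>0$ is small. Fix $\kappa$ small. Then H\"older's inequality and \eqref{int} give $Z\le Ce^{-\kappa M}$. Inserting this in \eqref{sandwich} shows that $M\le C$ for large $V$. The first two assertions now follow from \eqref{sandwich} and \eqref{W}.

For $s'\in\cK$ use the test weight $\varphi'=\max(\varphi,\log|s'|^2)\in\cP(s')$. Then $E(\varphi')\ge E(\varphi)$, and
\[
\Psi'=\Theta(\varphi,\log|s'|^2)\le\Psi+\log_+|s'/s|^2 .
\]
By Jensen's inequality, the bound $m\le Cm_\infty$ and \eqref{int},
\[
\cF_V(s')-\cF_V(s)\le\frac V2\int\log_+|s'/s|^2\;m\dA\le CV\|s'-s\|^\gamma .\qedhere
\]
\end{proof}

From now on we consider sequences $V_i\to\infty$ and $s_i\to s_\infty$ in $\cK$, and we drop the index $i$. After a rotation, $s_\infty$ does not vanish at $\infty$. Then $s$ is a polynomial with bounded zeros $z_1,\dots,z_N$, repeated according to multiplicity. Put
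\[
U_t=\{z:\min_j|z-z_j|<t\},\qquad r=V^{-\frac12-\alpha}.
\]
The point of the next lemma is that the cores of the strings lie in a set of area $o(1/V)$.

\begin{lemma}\label{lem:core}
We have $u\to0$ and $m/m_\infty\to1$ uniformly on $\PP^1\setminus U_r$. On $U_{2r}$ we have $e^\varphi\le Cr^2$. For fixed $t>0$, $\int_{\PP^1\setminus U_t}|u_z|^2\dA\to0$.
\end{lemma}

\begin{proof}
Off the zeros, $-u$ is nonnegative and subharmonic. So it suffices to estimate it at $p\in\partial U_r$. On the disc $B(p,r/2)$ we have $|s|\le Cr$. By Lemma \ref{lem:energy}, the average of $W(u)$ over this disc is at most
\[
Cr^{4\alpha-2}V^{-1}\log V=CV^{-4\alpha^2}\log V\to0 .
\]
Rescale the disc to the unit disc. Then $-u\to0$ in measure, and its Laplacian has mass at most $4\pi N$. Write $-u=f_1-f_2$, where $f_2\geq0$ is the Green potential and $f_1\ge0$ is harmonic. The function $f_2$ is bounded in $L^1$. Hence $f_1\le C$ at some point of $B_{1/2}$, and then on all of $B_{1/2}$ by Harnack's inequality. So $-u$ is bounded on $B_{1/2}$ and tends to zero in $L^1(B_{1/2})$. The mean value inequality gives $u(p)\to0$. The statement about $m$ follows from Lemma \ref{lem:energy}.

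On $\partial U_{2r}$ we have $e^\varphi=|s|^2e^{-u}\le Cr^2$. This bound extends to $U_{2r}$ because $\varphi$ is subharmonic. The last statement is Caccioppoli's inequality for $-u$.
\end{proof}

\subsection{Convergence of the dual metrics}
The cotangent vectors of $\PP(H^0(L))$ at $s$ are the functionals
\[
\ell_\theta(\dot s)=\sum\operatorname{Res}\,(\theta\,\dot s/s)\,dz ,
\]
where $\theta$ is a polynomial of degree less than $N$ and the sum runs over the distinct zeros of $s$. If the zeros move with velocities $\dot z_j$, then $\ell_\theta=-\sum_j\theta(z_j)\dot z_j$. So $\ell_\theta$ is a cotangent vector of $Q^s$ exactly when $\sum_j\theta(z_j)z_j^k=0$ for $k=0,1,2$. We call such $\theta$ \emph{admissible}. In that case
\[
q_\theta=\sum_{j=1}^N\frac{\theta(z_j)}{z-z_j}=O(z^{-4})
\]
is a quadratic differential with at most simple poles. For every smooth vector field $v$, Stokes' formula gives
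\begin{equation}\label{cauchy}
\int q_\theta\,v_{\zb}\dA=-\pi\sum_j\theta(z_j)v(z_j).
\end{equation}

Let $G_V$ be the form dual to $g_V$, and put
\[
G_\infty(\theta)=\frac1{\pi^2}\int\frac{|q_\theta|^2}{m_\infty}\dA .
\]
Near the zeros the integrand is at most $C\sum_j|z-z_j|^{4\alpha-2}$. Hence $G_\infty$ is a \emph{continuous} semipositive form on the cotangent bundle of all of $Q^s$.

Let $p_1,\dots,p_k$ be the distinct zeros of $s$. A tangent vector to the stratum through $s$ is a list of velocities $\xi=(\xi_1,\dots,\xi_k)$, modulo holomorphic vector fields. The value $G_\infty(\theta)$ depends only on the restriction of $\ell_\theta$ to the stratum, and it is positive if this restriction is nonzero. Let $g_\infty$ be the dual metric on the stratum.

\begin{lemma}\label{lem:dual}
We have $g_\infty(\xi)=\inf\int|v_{\zb}|^2m_\infty\dA$, taken over smooth vector fields with $v(p_j)=\xi_j$. The infimum does not change if we require $v$ to be constant near each $p_j$.
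\end{lemma}

\begin{proof}
By duality, $g_\infty(\xi)$ is the least value of $\int|\mu|^2m_\infty\dA$ among $\mu\in L^2(m_\infty)$ satisfying
\[
\int q_\theta\,\mu\dA=\pi\ell_\theta(\xi)\quad\text{for all admissible }\theta .
\]
By \eqref{cauchy}, every $\mu=v_{\zb}$ with $v(p_j)=\xi_j$ satisfies these conditions.

Conversely, there are finitely many independent conditions. So the least value is approached by smooth $\mu$ with compact support in $\C\setminus\{p_j\}$ that satisfy them. Solve $v_{\zb}=\mu$ on $\PP^1$. By \eqref{cauchy}, the vector $(v(p_j)-\xi_j)_j$ is annihilated by all admissible $\theta$. So it is the restriction of a holomorphic vector field, which we subtract. Cutting $v$ off to the constant $\xi_j$ in a small disc changes $v_{\zb}$ by a bounded amount on a set of small measure.
\end{proof}

\begin{proposition}\label{prop:co}
$G_V\to G_\infty$ locally uniformly on $Q^s$.
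\end{proposition}

\begin{proof}
Along our sequence, take admissible $\theta\to\theta_\infty$. We must show that $G_V(\theta)\to G_\infty(\theta_\infty)$.

\emph{Upper bound.} Let $(\dot s,v,\eta)$ satisfy $\frac{4\alpha}V\cN\le1$, that is,
\begin{equation}\label{unit}
\int|\mu|^2m\dA+\frac{8\alpha}V\int|a|^2\dA+2\alpha\int|\sigma|_h^2\,m\dA\le1 .
\end{equation}
Off the zeros,
\begin{equation}\label{lin}
\sigma/s=\dot s/s-\eta+vu_z,\qquad (\sigma/s)_{\zb}=\mu u_z-a .
\end{equation}
Choose a cutoff $\chi$ equal to $1$ on $U_r$, supported in $U_{2r}$, with $|\nabla\chi|\le C/r$. Apply Stokes' formula to $\chi\theta\sigma/s$ outside small discs around the zeros. Since $u_z=\sum_j(z-z_j)^{-1}-\varphi_z$, the boundary terms tend to $-\pi\big(\ell_\theta(\dot s)+\sum_j\theta(z_j)v(z_j)\big)$. With \eqref{cauchy} we obtain
\begin{equation}\label{res}
\pi\ell_\theta(\dot s)=\int(q_\theta-\chi\theta u_z)\,\mu\dA+\int\chi\theta a\dA-\int\theta\chi_{\zb}\frac\sigma s\dA .
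\end{equation}

By \eqref{unit}, the second integral is at most $Cr\sqrt V=CV^{-\alpha}$. By Lemma \ref{lem:core}, we have $1/m\le Ce^{2\alpha\varphi}\le Cr^{4\alpha}$ on $U_{2r}$, and $\Phi\ge\frac12$ on the support of $\nabla\chi$. Since $\int|\nabla\chi|^2\dA\le C$, the third integral is at most $Cr^{2\alpha}$.

For the first integral write
\[
q_\theta-\chi\theta u_z=(1-\chi)q_\theta+\chi\sum_j\frac{\theta(z_j)-\theta(z)}{z-z_j}+\chi\theta\varphi_z .
\]
The middle term is bounded, so it tends to zero in $L^2(m^{-1})$. The last term does too. Indeed, Caccioppoli's inequality for the subharmonic function $e^{\alpha\varphi}$ gives
\[
\int\chi^2|\varphi_z|^2e^{2\alpha\varphi}\dA\le C\int|\nabla\chi|^2e^{2\alpha\varphi}\dA\le Cr^{4\alpha}.
\]
By Lemma \ref{lem:core}, the squared $L^2(m^{-1})$ norm of the first term is at most $\pi^2G_\infty(\theta)+o(1)$. The Cauchy-Schwarz inequality in \eqref{res} now gives $\limsup G_V(\theta)\le G_\infty(\theta_\infty)$.

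\emph{Lower bound.} Let $\xi$ be tangent to the stratum of $s_\infty$. Let $v$ be a vector field equal to $\xi_j$ near each zero $p_j$ of $s_\infty$. Let $\dot s$ be the variation of $s$ obtained by moving its zeros along $v$. Then $\eta=\dot s/s+vu_z$ is smooth on $\PP^1$. For this choice, \eqref{lin} gives $\sigma=0$ and $a=\mu u_z$. Since $\mu$ vanishes near the $p_j$, Lemma \ref{lem:core} gives
\begin{equation}\label{test}
g_V(\dot s)\le\int|\mu|^2m\dA+\frac{8\alpha}V\int|\mu u_z|^2\dA\longrightarrow\int|\mu|^2m_\infty\dA .
\end{equation}
Also $\ell_\theta(\dot s)\to\ell_{\theta_\infty}(\xi)$. Optimizing over $v$ by Lemma \ref{lem:dual}, and then over $\xi$, we get $\liminf G_V(\theta)\ge G_\infty(\theta_\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(2)]
Take the sequence inside one stratum. Estimate \eqref{test} gives $\limsup g_V(\xi)\le g_\infty(\xi)$. Proposition \ref{prop:co} gives the opposite inequality. So $g_V\to g_\infty$ locally uniformly on the stratum. By Lemma \ref{lem:energy} and Proposition \ref{prop:pot}, the $(1,1)$-form of the limit is $-\ddb\log A$.
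\end{proof}

\subsection{Gromov-Hausdorff convergence}

\begin{proof}[Proof of Theorem \ref{thm:B}(3)]
\emph{Step 1: upper bound.} We pass from H\"older potentials to H\"older distances as in \cite{Li}. Pull $f=d_V(x,\cdot)$ back to a ball of stable sections in $\C^{N+1}$. For the Euclidean metric, $|\nabla f|^2\le C\Delta(\cF_V/V)$ almost everywhere. By the H\"older bound of Lemma \ref{lem:energy},
\[
\int_{B_t}|\nabla f|^2\le Ct^{2N+\gamma}
\]
on small balls $B_t$. Morrey's lemma gives a uniform $C^{\gamma/2}$ bound for $f$. Thus the $d_V$ are locally equicontinuous on $Q^s\times Q^s$. By part (2), $\limsup d_V\le d_\infty$ on $Q^0\times Q^0$. So the same holds locally uniformly on $Q^s\times Q^s$.

\emph{Step 2: limits of paths.} Let $c_i$ be paths in a fixed compact subset of $Q^s$, parametrized by $g_{V_i}$-arclength and of bounded length. By Proposition \ref{prop:co}, the forms $G_{V_i}$ are uniformly bounded there. So the $c_i$ are uniformly Lipschitz for a fixed orbifold metric, and they subconverge to a path $c$. We claim that $f(t)=d_\infty(c(0),c(t))$ is $1$-Lipschitz.

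Let $k(t)$ be the number of distinct points of $c(t)$. This function is lower semicontinuous. Fix $t_0$ and $\delta>0$, and put $k=k(t_0)\ge3$. We first find an interval $J$ around $t_0$ such that
\begin{equation}\label{loc}
d_\infty(c(t),c(t'))\le(1+\delta)^2|t-t'|\quad\text{if }t,t'\in J\text{ and }k(t)=k(t')=k .
\end{equation}

Let $s_0$ represent $c(t_0)$. The zeros of nearby sections form $k$ clusters. Fixing the barycentres of three clusters defines a slice $Y$ transverse to the orbit, and $Y$ is an orbifold chart. It has coordinates $(x',x'')$. Here $x'$ lists the remaining barycentres, and $x''$ lists the nontrivial elementary symmetric functions of the positions within each cluster relative to its barycentre. The divisors with $k$ distinct points form the set $\{x''=0\}$. Give the $x'$-space the constant norm $|\cdot|$ defined by $g_\infty$ at $s_0$.

A linear function of $x'$ with norm one has differential of $G_\infty$-norm one at $s_0$. By continuity of $G_\infty$ and Proposition \ref{prop:co}, its differential has $G_{V_i}$-norm at most $1+\delta$ near $s_0$, for large $i$. Lift the paths to $Y$ and pass to the limit. For small $J$ we get
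\[
|x'(c(t))-x'(c(t'))|\le(1+\delta)|t-t'|\qquad(t,t'\in J).
\]

On the other hand, the vector $(\dot x',0)$ translates each cluster rigidly. By Lemma \ref{lem:dual} at $s_0$, it is induced by an almost optimal vector field that is constant near the zeros of $s_0$. Use the same vector field in Lemma \ref{lem:dual} at nearby divisors with distinct points. This shows that the Thurston norm of $(\dot x',0)$ at those divisors is at most $(1+\delta)|\dot x'|$. The neighbourhood can be chosen independently of $\dot x'$, since we are comparing Hermitian forms on a finite-dimensional space. Join $(x_1',x'')$ to $(x_2',x'')$ by a straight segment, and let a generic $x''$ tend to $0$. We obtain
\[
d_\infty\big((x_1',0),(x_2',0)\big)\le(1+\delta)|x_1'-x_2'|
\]
near $s_0$. This proves \eqref{loc}.

We now show, by descending induction on $k$, that $f$ is locally $1$-Lipschitz on the open set $\{k(t)\ge k\}$. This set is empty for $k=N+1$. Let $k(t_0)=k$, and take $J$ as above, with $k(t)\ge k$ on $J$. Split any closed subinterval of $J$ at the first and last times at which $k(t)=k$, if there are such times. The induction hypothesis and continuity apply to the outer pieces, and \eqref{loc} applies to the middle piece. So $f$ is $(1+\delta)^2$-Lipschitz on $J$. It follows that $f$ is $(1+\delta)^2$-Lipschitz on each component of $\{k(t)\ge k\}$. Letting $\delta\to0$ completes the induction and proves the claim.

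\emph{Step 3: conclusion.} Closed $d_\infty$-balls are compact. Consider paths of $g_{V_i}$-length at most $R$ starting at $x_i\to x$. Apply Step 2 to these paths, stopped when they first leave the $d_\infty$-ball of radius $R+1$ about $x$. It shows that for large $i$ they do not leave this ball. It then shows that $\liminf d_{V_i}(x_i,y_i)\ge d_\infty(x,y)$ whenever $y_i\to y$.

Together with Step 1, this gives $d_V\to d_\infty$ locally uniformly. We have also shown that $d_V$-balls of bounded radius about $x$ eventually lie in a fixed compact set. These two facts imply pointed Gromov-Hausdorff convergence.
\end{proof}

\section{Einstein-Bogomol'nyi metrics on $\C$}

In this section $\alpha>0$ is arbitrary, and we prove Theorem \ref{thm:C}.

\subsection{Asymptotics}
Let $(\omega,h,s)$ be complete and noncompact. If $\Phi\equiv1$ then $\omega$ and $h$ are flat, so assume that $\Phi<1$. Then $K>0$. By the theorems of Cohn-Vossen and Huber \cite{Huber}, $\Sigma\cong\C$ and $\int K\omega\le2\pi$. By \eqref{K}, $\int(1-\Phi)^2\omega<\infty$. Lemma \ref{lem:geom} then forces $\Phi\to1$ at infinity.

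So $s$ has finitely many zeros, and in a suitable frame it is a monic polynomial $P$ of some degree $n$. We have $n\ge1$, since otherwise $-u$ would be a positive subharmonic function tending to zero.

By \eqref{local}, $e^w=|e^f|^2e^{-2\alpha\Psi}$ for an entire function $f$. The function $\Psi=\log|P|^2+e^u-u$ is bounded below. So the flat metric $|e^f|^2|dz|^2$ is complete. Its developing map is then an automorphism of $\C$, and $f$ is constant. This proves \eqref{form}. Completeness is now equivalent to $2\alpha n\le1$. With $\rho=c|P|^{-4\alpha}$, the system reduces to
\begin{equation}\label{plane}
4\varphi_{z\zb}=-\rho\,W'(u),\qquad u=\log|P|^2-\varphi\to0\ \text{ at infinity}.
\end{equation}

Let $\varrho=|z|^{1-2\alpha n}$ if $2\alpha n<1$, and $\varrho=\log|z|$ if $2\alpha n=1$. Near infinity, $\varrho$ is comparable to the distance from a fixed point and has bounded gradient and Laplacian. There $\Delta(-u)\ge\frac12(-u)$, so $Ce^{-\kappa\varrho}$ is a barrier for small $\kappa>0$. Hence $u$ and, by Lemma \ref{lem:geom}, its derivatives decay exponentially in the distance.

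\subsection{Strict stability}
The linearization of \eqref{plane} is the operator
\[
\cL=-\Delta+\Phi-2\alpha(1-\Phi)^2 ,
\]
for which $\rho W''(u)=\big(\Phi-2\alpha(1-\Phi)^2\big)e^w$. Let $B(\eta)$ be its quadratic form on $H^1(\omega)$.

\begin{lemma}\label{lem:stab}
We have $\cL\ge0$. Unless $2\alpha n=1$ and $P=(z-z_0)^n$, there is $\delta>0$ with $\cL\ge\delta$.
\end{lemma}

\begin{proof}
Let $\eta$ be real with compact support, and put $F=(1-\Phi)\eta$. The weight $2\alpha\Psi$ is strictly subharmonic by \eqref{Psi}. Since $e^w\ge C^{-1}(1+|z|)^{-2}$, no nonzero entire function lies in $L^2(\omega)$. So $F$ is the only $L^2$ solution of its own $\bar\partial$-equation. H\"ormander's estimate \cite{Hor} gives
\[
2\alpha\int F^2\omega\le\int\frac{|F_{\zb}|^2}{\Psi_{z\zb}}\,\omega .
\]

Put $b=\varphi_{z\zb}$. Then $F_{\zb}=(1-\Phi)\eta_{\zb}-\Phi\eta u_{\zb}$ and $\Psi_{z\zb}=(1-\Phi)b+\Phi|u_z|^2$. Lagrange's identity gives, off the zeros,
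\[
\frac{|F_{\zb}|^2}{\Psi_{z\zb}}=\frac{1-\Phi}b|\eta_{\zb}|^2+\Phi\eta^2-\frac{\Phi(1-\Phi)}{b\,\Psi_{z\zb}}\,|\eta_{\zb}u_z+b\eta|^2 .
\]
By \eqref{local}, the first term on the right is $|\nabla\eta|^2$. Hence
\begin{equation}\label{rem}
B(\eta)\ge\int\frac{\Phi(1-\Phi)}{b\,\Psi_{z\zb}}\,|\eta_{\zb}u_z+b\eta|^2\,\omega\ge0 .
\end{equation}
This extends to $H^1$ by density and Fatou's lemma.

The potential of $\cL$ tends to $1$ at infinity. So if the bottom of the spectrum is $0$, there is a ground state $\eta>0$ in $H^1$ with $\cL\eta=0$. By \eqref{rem}, $\eta_{\zb}u_z=-b\eta\ne0$, so $u$ has no critical points. The proper map $u:\{P\ne0\}\to(-\infty,0)$ is then a fibration with connected total space, and its fibres are connected. Very negative level sets have one component around each distinct zero. So we may assume that $P=z^n$.

The function $\zeta=xu_x+yu_y$ is then smooth on $\C$ and decays exponentially. Differentiating \eqref{plane} gives
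\[
\cL\zeta=(2-4\alpha n)(1-\Phi).
\]
Pairing with $\eta$ shows that $2\alpha n=1$.
\end{proof}

Consider the exceptional case $P=z^n$, $2\alpha n=1$, and write $z=e^{t+i\vartheta}$. The function $u_\vartheta$ is smooth, decays exponentially, and satisfies $\cL u_\vartheta=0$. As $\cL\ge0$, it is a multiple of a ground state. It has mean zero on circles, so it vanishes.

Thus $u_{tt}=cW'(u)$, and the decay at $t=+\infty$ gives $u_t^2=2cW(u)$. As $t\to-\infty$ we have $u_t\to2n$, so $c=4\alpha n^2=2n$. The first order equation determines $u$ up to translation in $t$. This solution exists by \cite{Linet,Yang}; see also \cite[\S5.1]{Yao}. This settles case (iii).

In all remaining cases every zero of $P$ has multiplicity less than $\frac1{2\alpha}$. So $\rho\in L^p_{loc}$ for some $p>1$.

\subsection{Uniqueness}
Regard $P$ as a section of $\mathcal O(n)$. The weight of a solution extends to an element of $\cP(P)$, with no curvature mass at $\infty$. Let $\cP_0\subset\cP(P)$ consist of the weights for which $u$ is square integrable against $\rho$ near infinity. On $\cP_0$ put
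\[
\mathcal I(\varphi)=\frac12\int\rho\,W(u)\dA-E(\varphi).
\]

\begin{proposition}\label{prop:uniq}
A solution of \eqref{plane} minimizes $\mathcal I$ on $\cP_0$, and there is at most one solution.
\end{proposition}

\begin{proof}
The geodesic between $\varphi^0,\varphi^1\in\cP_0$ satisfies $\log|P|^2\le\varphi^t\le\max(\varphi^0,\varphi^1)$. So it stays in $\cP_0$.

We show that $\mathcal I$ is convex along it. Put $\chi_R=(2-2\alpha n)\log_+(|z|^2/R^2)$. By Lemma \ref{lem:psh}, $2\alpha\Psi^t+\chi_R$ is a bounded, jointly psh weight on $\mathcal O(2)$. Put
\[
A_R=\int\rho\,e^{-\chi_R}\dA,\qquad J_R(t)=\int\rho\,W(u^t)e^{-\chi_R}\dA .
\]
By \eqref{W} and (B2), the function $-A_R\log\big(1-2\alpha J_R(t)/A_R\big)$ is convex. As $R\to\infty$ we have $A_R\to\infty$, because $4\alpha n\le2$. So these functions converge to $2\alpha\int\rho W(u^t)\dA$, which is therefore convex. Since $E$ is affine, $\mathcal I(\varphi^t)$ is convex.

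Now let $\varphi^0$ be a solution, and put $\eta^t=\varphi^t-\varphi^0$. Then $\eta^t\in H^1(\omega)$ and $\|\eta^t\|_\infty\le Ct$. For $|b|\le1$ we have $\rho|W'''(u+b)|\le Ce^w$. Taylor's formula, \eqref{E} and Lemma \ref{lem:stab} give, for small $t$,
\[
\mathcal I(\varphi^t)-\mathcal I(\varphi^0)\ge\frac14B(\eta^t)-Ct\int(\eta^t)^2\omega\ge\frac\delta8\int(\eta^t)^2\omega .
\]
By convexity, $\mathcal I(\varphi^1)\ge\mathcal I(\varphi^0)$.

If $\varphi^1$ is also a solution, then $\mathcal I(\varphi^1)=\mathcal I(\varphi^0)$. Convexity then forces $\eta^t=0$ for small $t$. As $\varphi^t$ is convex in $t$, this gives $\varphi^1\ge\varphi^0$. By symmetry $\varphi^1=\varphi^0$.
\end{proof}

\subsection{The threshold}
Suppose that $2\alpha n=1$, that $P$ has at least two distinct zeros, and that a solution exists. Take the test weights
\[
\varphi_T=\max(\log|P|^2,2nT)\in\cP_0 .
\]
They differ from $2n\max(\log|z|,T)$ by a bounded amount as $T\to\infty$. So $E(\varphi_T)=2\pi n^2T+O(1)$. Also $W\le n$, and the region where $u_T\neq0$ has $\rho$-area $2\pi cT+O(1)$. Hence
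\[
\mathcal I(\varphi_T)\le\pi n(c-2n)T+O(1).
\]
By Proposition \ref{prop:uniq}, $c\ge2n$.

By Lemmas \ref{lem:geom} and \ref{lem:stab}, $\cL:H^2(\omega)\to L^2(\omega)$ is invertible, and $H^2$ functions are continuous and vanish at infinity. Divided by $e^w$, the equation \eqref{plane} for $\varphi+\eta$ with constant $c'$ is a smooth map of $(c',\eta)\in\mathbf R\times H^2$ into $L^2$. The implicit function theorem gives solutions for all $c'$ near $c$. They also satisfy $c'\ge2n$, so $c>2n$.

\subsection{Existence}
Assume (i) or (ii). Let $\varphi_*$ be smooth and subharmonic on $\C$, and equal to $\log|P|^2$ outside a disc $B_R$. Enlarge $R$ so that $\rho|z|^2\ge c'>4\alpha n^2$ for $|z|\ge R$. Let $\Delta_0$ be the Euclidean Laplacian, and put $u=\log|P|^2-\varphi_*-\eta$. We minimize
\[
\int_\C\Big(\frac12|\nabla\eta|^2-\eta\,\Delta_0\varphi_*+\rho\,W(u)\Big)\dA
\]
over $\eta\in H^1_{loc}(\C)$, with Euclidean gradients. The value at $\eta=0$ is finite.

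Let $\bar\eta$ be the average of $|\eta|$ on $\partial B_R$. The measure $\Delta_0\varphi_*$ has mass $4\pi n$. So Poincar\'e's inequality gives
\[
\Big|\int\eta\,\Delta_0\varphi_*\dA\Big|\le4\pi n\,\bar\eta+C\|\nabla\eta\|_{L^2(B_R)} .
\]
Outside $B_R$ use $t=\log|z|$. If the functional is finite, then $\liminf_{t\to\infty}|\eta|=0$ on almost every ray. Fix $\kappa$ with $2n<\kappa<\sqrt{c'/\alpha}$. The one-dimensional Bogomol'nyi bound gives
\[
\int_{\log R}^\infty\Big(\frac12\eta_t^2+c'W(-\eta)\Big)dt\ge\int_{\log R}^\infty\sqrt{2c'W(-\eta)}\,|\eta_t|\,dt\ge\kappa\,|\eta(Re^{i\vartheta})|-C .
\]
So the functional is at least
\[
\frac14\|\nabla\eta\|^2_{L^2(B_R)}+2\pi(\kappa-2n)\bar\eta-C .
\]
Along a minimizing sequence, $\bar\eta$ and $\|\nabla\eta\|_{L^2(\C)}$ are therefore bounded. A minimizer exists by weak compactness and Fatou's lemma.

The weight $\varphi=\varphi_*+\eta$ solves the differential equation in \eqref{plane} weakly. Since $W'$ is bounded and $\rho\in L^p_{loc}$, $\varphi$ is continuous. The right side equals $ce^{2\alpha}(1-\Phi)e^{-2\alpha\Psi}$, so $\varphi$ is smooth.

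Near infinity the flat metric $\rho|dz|^2$ has bounded geometry. In this metric $\Delta u=W'(u)$ is bounded and $\nabla u\in L^2$, so $\nabla u$ is bounded. As $\int\rho W(u)\dA<\infty$, it follows that $u\to0$. Thus \eqref{form} defines a complete EB metric. This completes the proof of Theorem \ref{thm:C}.

\subsection{Bubbles}

\begin{proof}[Proof of Corollary \ref{cor:D}]
(1) By Lemma \ref{lem:cpt} and (E), every subsequence has a further subsequence that converges, modulo automorphisms, to an EB metric of volume $V$ with polystable Higgs field. This Higgs field has the same image in $Q$ as $s$, so it lies in the orbit of $s$. By Proposition \ref{prop:min}, all these limits are equivalent to a single solution with Higgs field $s$.

(2) Combine Lemma \ref{lem:cpt} and Theorem \ref{thm:C}.

(3) By Lemma \ref{lem:core}, distinct zeros of $s$ are at $\omega_i$-distance at least $C^{-1}\sqrt{V_i}$. By Hurwitz's theorem, the Higgs field of any limit has exactly one zero, of multiplicity $n$. Stability gives $2\alpha n<1$. So the limit is the solution in case (i) with $P=z^n$, and a dilation makes $c=1$. By uniqueness it is rotationally symmetric and independent of the subsequence.
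\end{proof}

\section{Further discussion}

Two questions about $\omega_V$ remain open here. First, for even $N$, Theorem \ref{thm:B}(1) does not describe the metric near the strictly polystable point. At the other end of the range of volumes this point recedes to infinity and becomes the cusp of $(Q^s,d_\infty)$. Cases (ii) and (iii) of Theorem \ref{thm:C} are the natural candidates for the two halves of a long sphere in that region.

Second, Theorem \ref{thm:B} is a statement about metrics and distances, and we have not estimated curvature. Convergence of derivatives on $Q^0$ would imply that the geodesics of $\omega_V$, which are expected to model the slow motion of cosmic strings, converge to complex hyperbolic geodesics as solutions of the geodesic equation.

\end{document}
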